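# Discovery Potential of a Selectron or Smuon LSP at the LHC for Arbitrarily Small Neutralino–Slepton Mass Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-lepton searches for $R$-parity violating supersymmetry with a right-handed selectron or smuon as the lightest supersymmetric particle (LSP). These searches were found to lose much of their sensitivity when the neutralino mass $M$ approaches the LSP mass. We show that the coupling $\lambda$ through which the LSP decays limits this loss, because off-shell decays with a hard lepton dominate for splittings below $\lambda M/8\pi$. From the complete tree-level amplitude we derive an asymptotically sharp lower bound on the lepton acceptance. It holds down to zero splitting and for every production process. For $M=1$ TeV and $\lambda_{121}=0.2$, at least 78% of all neutralino pairs give three leptons with $p_T>7$ GeV, whereas the on-shell prediction tends to zero. We obtain a similar bound for slepton-to-slepton decays and show how the hard events determine $M$ and $\lambda$.

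## I. Introduction

Final states with three or more charged leptons have little Standard Model background at the Large Hadron Collider (LHC). With 139 fb$^{-1}$, ATLAS has used them to exclude gluinos up to 2.5 TeV and winos up to 1.6 TeV, assuming a neutralino LSP that decays through an $LL\bar E$ operator [1].

If this operator has a large coefficient, the LSP can instead be a right-handed selectron or smuon, $\tilde\ell_R$. This happens in minimal supergravity with baryon triality ($\mathrm B_3$ mSUGRA) [2,3,4]. The characteristic cascade is

$$
\tilde q\to q\tilde\chi^0_1,\qquad \tilde\chi^0_1\to\ell^\pm\tilde\ell_R^\mp,\qquad \tilde\ell_R\to\ell_f\nu . \tag{1}
$$

We call $\ell$ the near lepton and $\ell_f$ the far lepton.

Dreiner, Grab and Stefaniak [3] built a three-lepton search on this cascade. They found a reach of 2.2 TeV in the squark mass for 10 fb$^{-1}$ at $\sqrt s=14$ TeV. Their search degrades when the neutralino–slepton splitting $\Delta M$ is small, because the near lepton becomes soft. The efficiency falls from 40–60% to 15–25% for $\Delta M\lesssim2.5$ GeV. For the on-shell cascade (1) alone it vanishes as $\Delta M\to0$.

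We extend the search to this region. We prove that the near lepton passes a cut $p_T>p_0$ with probability

$$
p\ \ge\ \frac{c\,\Delta_*^2}{p_0^2+c\,\Delta_*^2},\qquad \Delta_*\equiv\frac{\lambda M}{8\pi}, \tag{2}
$$

however small $\Delta M$ is and however the neutralino is produced. The constant $c$ is explicit and is about 0.9 for TeV masses. The scale $\Delta_*$ is only 0.5 GeV at the benchmark points of Ref. [3]. At the masses now being probed, it is comparable to the lepton thresholds.

The breakdown of the narrow-width approximation for nearly degenerate particles is known from Berdine, Kauer and Rainwater [5] and Kauer [6]; see also Ref. [7]. Closest to our mechanism is the observation of Fan, Reece and Ruderman [8] that an off-shell daughter can restore missing energy in stealth supersymmetry. The three-body neutralino amplitudes are also known [9,10], but HERWIG treats the decay as a two-body process once the slepton can be on shell [10]. The classification of LHC coverage in Ref. [11] assumes small couplings and leaves their effects on cascades open. To our knowledge, no bound on the acceptance that is uniform in the splitting has been given.

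We define the model in Sec. II and discuss the neutralino decay in Sec. III. In Sec. IV we derive the bounds and apply them to the LHC. Sec. V treats mass reconstruction, and Sec. VI summarizes. The appendices contain the supporting calculations. All results are analytic, and we perform no event or detector simulation.

## II. The Selectron and Smuon LSP near the Neutralino Mass

### A. The Model

We take one non-zero coupling $\lambda\equiv|\lambda_{ijk}|$, with $k=1$ or $2$, in the superpotential term $\frac12\lambda_{ijk}L_iL_j\bar E_k$. It is evaluated at the sparticle mass scale. The LSP has flavor $k$, mass $m$ and width $\Gamma=\lambda^2m/8\pi$. We write $\Delta M=M-m$ and

$$
\delta=1-\frac{m^2}{M^2},\qquad \kappa=\frac{\lambda}{4\pi},\qquad \gamma=\frac\Gamma m=2\pi\kappa^2,\qquad x_0=\frac{2p_0}{M}. \tag{3}
$$

We make the following assumptions.

- The neutralino is a bino and is the next-to-lightest sparticle. This is the ordering found next to the neutralino LSP region in Ref. [3]. The other slepton masses are arbitrary but larger than $M$.
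- Lepton masses, Higgs Yukawa couplings and left–right mixing are neglected in the decays.
- Decays are computed at tree level, with a Breit–Wigner propagator for the LSP.
- $\lambda\le1/2$ and $0\le\delta\le1/2$. Larger splittings are not compressed.

### B. Size of the Coupling

The limits quoted in Ref. [3] correspond to $\lambda\lesssim0.3\,(m/\text{TeV})$ at the weak scale for $\lambda_{121}$, $\lambda_{131}$ and $\lambda_{132}$. For $\lambda_{231}$ the coefficient is 0.5.

In $\mathrm B_3$ mSUGRA the coupling cannot be very small either. The superfields $H_d$ and $L$ have the same gauge charges and boundary conditions. To first order in the squares of $\lambda$ and of the tau and bottom Yukawa couplings, $\lambda^2$ therefore lowers the soft mass of $\tilde\ell_R$ exactly as $y_\tau^2$ lowers that of $\tilde\tau_R$. Mixing lowers the lighter stau further. Hence a $\tilde\ell_R$ LSP needs $\lambda\gtrsim y_\tau\simeq0.01\tan\beta$, which gives $\Delta_*\gtrsim4$ GeV for $\tan\beta=10$ and $M=1$ TeV. We use this estimate only to choose examples.

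## III. Signatures at the LHC

### A. The Neutralino Decay

Label the near lepton, far lepton and neutrino by $a=1,2,3$. In the neutralino rest frame let $s_a=1-2E_a/M$, so that $s_1+s_2+s_3=1$. The energy fraction of the near lepton is $x=1-s_1$. Appendix A gives

$$
\frac{d\Gamma_\chi}{dx}=\frac{g'^2M}{8\pi}W(x),\qquad W(x)=2\kappa^2\int_0^x ds_2\,\mathcal F, \tag{4}
$$

$$
\mathcal F=s_1s_2\left|A+\tfrac12b_2\right|^2+s_1s_3\left|A+\tfrac12b_3\right|^2+\tfrac14s_2s_3(b_2-b_3)^2 . \tag{5}
$$

The propagators are

$$
A=\frac1{x-\delta-i\gamma(1-\delta)},\qquad b_a=\frac1{m_a^2/M^2-s_a}, \tag{6}
$$

where $m_2$ and $m_3$ are the masses of the exchanged left-handed slepton and sneutrino. The total rate is the average of Eq. (4) over the channels $\ell_i\nu_j$ and $\ell_j\nu_i$. Our bounds hold for each channel separately.

It is convenient to use the measure $d\rho=W\,dx/x^2$ and the variable $u=(x-\delta)/(1-\delta)$. The $\tilde\ell_R$ diagram alone contributes

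$$
d\rho_0=2\kappa^2\,\frac{1-u}{u^2+\gamma^2}\,du,\qquad -\frac{\delta}{1-\delta}\le u\le1 . \tag{7}
$$

This density does not depend on $\delta$, which is what makes a uniform bound possible.

### B. Soft and Hard Leptons

First decouple the doublet sleptons, and let $\kappa,\delta\to0$ at a fixed ratio. Then $\gamma/\delta\to0$, so the region $x<2\delta$ contains a narrow peak with weight $\int W\,dx\simeq\delta^2$. This is the on-shell decay.

For $x>2\delta$ we have $W\le8\kappa^2$, and $W/\kappa^2\to2(1-x)$ pointwise. By dominated convergence this continuum has weight $\kappa^2$. Its leptons have mean energy $M/6$. The fraction of hard decays is thus

$$
f_{\rm hard}\simeq\frac{\kappa^2}{\kappa^2+\delta^2}\simeq\frac{\Delta_*^2}{\Delta_*^2+\Delta M^2}. \tag{8}
$$

The crossover lies at $\Delta_*\simeq\Gamma/\lambda$, which is parametrically larger than the LSP width.

For the general case we need two inequalities that involve no limit. Appendix A proves them for the full amplitude. The first is

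$$
\int_0^1d\rho\ \le\ Z\equiv1+\kappa^2\left[1+\ln(1+\gamma^{-2})\right]<1.02 . \tag{9}
$$

The second holds for every non-negative, non-decreasing function $\varphi$:

$$
\int_0^1\varphi(x)\,d\rho\ \ge\ 2\kappa^2\int_0^1\varphi(u)\,\frac{1-u}{u^2+\gamma^2}\,du . \tag{10}
$$

### C. Transverse Momenta

Fix a flavor channel and integrate over all daughters but one. For neutralino polarization $\vec s$, the remaining daughter has a distribution $\alpha(E)+\beta(E)\,\vec s\cdot\hat n$. By CP invariance, $\beta$ has the opposite sign in the conjugate mode. The charge-summed decay matrix is therefore proportional to the identity.

Each lepton is thus isotropic in the neutralino frame. Moreover, at fixed neutralino momenta, the near leptons and flavor channels of two decays are independent, whatever the spin correlations.

Appendix B shows that a massless particle emitted isotropically with energy $E$ obeys

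$$
P(p_T<p_0)\le\frac{p_0^2}{E^2} \tag{11}
$$

for every velocity of its parent.

## IV. Discovery Potential at the LHC

### A. Lepton Acceptance for Arbitrary Production

By Eq. (11), the rate of decays whose near lepton fails the cut is at most

$$
\int\min(x^2,x_0^2)\,d\rho\le Zx_0^2 .
$$

The rate of those that pass is at least $H=\int(x^2-x_0^2)_+\,d\rho$, where $z_+=\max(z,0)$.

Set $\bar x=\sqrt{x_0^2+\gamma^2}$ and assume $\bar x<1/4$. Since $(u^2-x_0^2)/(u^2+\gamma^2)\ge1-\bar x^2/u^2$, Eq. (10) gives

$$
H\ge2\kappa^2\int_{\bar x}^1\left(1-\frac{\bar x^2}{u^2}\right)(1-u)\,du
=\kappa^2\left(1-4\bar x+3\bar x^2-2\bar x^2\ln\bar x\right)\ge\kappa^2(1-4\bar x). \tag{12}
$$

With $\kappa/x_0=\Delta_*/p_0$ we obtain our main result,

$$
\boxed{\,p\ \ge\ p_{\rm any}\equiv\frac{c\,\Delta_*^2}{p_0^2+c\,\Delta_*^2},\qquad c=\frac{1-4\bar x}{Z}\,}. \tag{13}
$$

It holds for each neutralino momentum and spin state. It is therefore independent of parton densities, of QCD radiation and of the earlier steps of the cascade.

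The bound is asymptotically sharp. Take a neutralino without transverse momentum, decoupled doublets, and $\delta=(1-\epsilon)x_0$. Every lepton with $x<x_0$ then fails. Let $\kappa\to0$ at fixed $x_0/\kappa$, so that $c\to1$. By the argument of Sec. III B, the weight above $x_0$ tends to $\kappa^2$ and the total weight to $\kappa^2+\delta^2$. As $\epsilon\to0$, their ratio tends to $p_{\rm any}$.

The least favorable splitting is thus not zero. Indeed, for $\delta=0$ and decoupled doublets we have $\int W\,dx\le\kappa^2$. Eq. (12) then gives $p\ge1-4\bar x$ even for very small $\lambda$.

The assumption on the mass ordering can be relaxed. If $n$ other right-handed sleptons lie between $m$ and $M$, each on-shell channel adds at most $\delta^2$ to the total weight. For $\delta\le x_0$, Eq. (13) then holds with $Z$ replaced by $Z+n$, even if all these decays are counted as lost.

### B. Squark Cascades

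In the cascade (1) the neutralino is boosted, which can strengthen the bound. Let $R=m_{\tilde q}/M$ and neglect the quark mass. In the squark frame the near lepton is isotropic with energy $\omega E_1$, where $\omega$ is uniform on $[1/R,R]$.

We apply Eq. (11) in this frame. The resulting bound on the acceptance increases with $\omega$, so extending the average to $[0,R]$ can only lower it. For any squark momentum,

$$
P(p_T>p_0\,|\,x)\ge\frac1R\int_0^R\left(1-\frac{x_0^2}{\omega^2x^2}\right)_+d\omega=\left(1-\frac{x_q}{x}\right)_+^2,\qquad x_q=\frac{2p_0}{m_{\tilde q}}. \tag{14}
$$

Let $\bar y=x_q+\kappa+\gamma$ and

$$
\psi(y)=2\int_y^1\left(1-\frac yu\right)^2(1-u)\,du=1+4y-5y^2+(4y+2y^2)\ln y .
$$

We claim that

$$
p\ \ge\ p_{\tilde q}\equiv1-\frac{2}{1+\sqrt{1+4t^2}},\qquad t=\sqrt{\frac{\psi(\bar y)}{Z}}\;\frac{\lambda m_{\tilde q}}{8\pi p_0}. \tag{15}
$$

To see this, put $w=1/(1-p_{\tilde q})$, so that $w(w-1)=t^2$ and $w\le1+t$. Then

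$$
w(x-x_q)_+^2-(w-1)x^2\ \ge\ (x-wx_q)_+^2-t^2x_q^2 .
$$

For $x\ge x_q$ this follows by completing the square. For $x<x_q$ it follows from $w-1\le t^2$.

We integrate this inequality against $d\rho$. Since $wx_q\le x_q+\kappa$, we have $(u-wx_q)^2/(u^2+\gamma^2)\ge(1-\bar y/u)^2$ for $u\ge\bar y$. By Eqs. (9) and (10), the right-hand side integrates to at least $\kappa^2\psi(\bar y)-Zt^2x_q^2=0$. Hence $\int(x-x_q)_+^2d\rho\ge p_{\tilde q}\int x^2d\rho$. Together with Eq. (14), this proves the claim.

### C. Three- and Four-Lepton Events

We now also assume $\delta\le1/4$ and a common doublet slepton mass of at least $\sqrt2M$. The benchmark spectra of Ref. [3] have doublet masses near $1.6M$. Appendix C shows that a far lepton then fails the cut with probability at most $\varepsilon=10x_0^2$.

Let $f$ be the probability that the far lepton is an electron or muon. We have $f=1$ for $\lambda_{121}$, and $f=1/2$ for $\lambda_{131}$, $\lambda_{231}$ and $\lambda_{132}$. We discard leptonic tau decays, which can only add events.

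An event with two light far leptons needs one near lepton to reach three, and an event with one needs both. We use the independence shown in Sec. III C and subtract the probability that a light far lepton fails. The probabilities for at least three and four leptons above threshold then satisfy

$$
P_3\ge f^2(2p-p^2)+2f(1-f)p^2-2f\varepsilon,\qquad P_4\ge f^2(p^2-2\varepsilon). \tag{16}
$$

Here $p$ may be replaced by $p_{\rm any}$, or by $\max(p_{\rm any},p_{\tilde q})$ for squark cascades. Table I gives examples that respect the coupling limits of Sec. II B.

| $M$ [GeV] | $\lambda$ | $m_{\tilde q}$ [TeV] | $p_0$ [GeV] | $\Delta_*$ [GeV] | $p_{\rm any}$ | $p_{\tilde q}$ | $P_3$, $f=1$ | $P_3$, $f=\frac12$ |
|---|---|---|---|---|---|---|---|---|
| 500 | 0.07 | 2.2 | 10 | 1.4 | 0.01 | 0.19 | 0.31 | 0.08 |
| 500 | 0.13 | 2.2 | 10 | 2.6 | 0.05 | 0.37 | 0.57 | 0.20 |
| 800 | 0.10 | 2.5 | 7 | 3.2 | 0.15 | 0.46 | 0.70 | 0.28 |
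| 1000 | 0.20 | 2.5 | 7 | 8.0 | 0.54 | 0.66 | 0.88 | 0.43 |
| 1200 | 0.30 | 3.0 | 7 | 14.3 | 0.79 | 0.78 | 0.95 | 0.55 |

**Table I.** Lower bounds valid for all $0\le\delta\le1/4$, evaluated with $Z=1.02$ and rounded down. The last two columns refer to squark cascades. Without any $p_T$ cut they would be 1 and 0.75, and in the on-shell approximation both vanish as $\Delta M\to0$. The first row corresponds roughly to the coupling and 14 TeV reach of Ref. [3]. The last three rows use the electron threshold of Ref. [1] and do not impose mSUGRA mass relations.

Without any assumption on the production, the fourth row gives $P_3\ge0.78$ for $\lambda_{121}$. The fifth gives $P_4\ge0.63$, so four-lepton searches also keep most of their signal.

### D. Discovery Reach

Eq. (16) accounts for the $p_T$ thresholds, which caused the loss found in Ref. [3]. The pseudorapidity acceptance of a single lepton does not depend on $\Delta M$, because its direction is isotropic for every splitting. Isolation, the $Z$ veto and the effective mass cut require a simulation. The following translation into a mass reach is therefore an estimate.

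Suppose that these other cuts are as efficient as for an uncompressed spectrum. The selection and the background are unchanged, and compression reduces the signal by a factor $r\ge P_3/[f(2-f)]$. Between 2.0 and 2.8 TeV, the 13 TeV squark and gluino cross section falls from 10.1 fb to 0.27 fb [12], or by a factor $e$ every 0.22 TeV. The reach thus drops by about $0.22\ln(1/r)$ TeV.

For the last three rows of Table I, the worst splitting then costs at most about 80 GeV for $\lambda_{121}$ and 220 GeV for the other couplings. In the on-shell approximation, the three-lepton reach from the cascade (1) is lost entirely.

### E. Slepton-to-Slepton Decays

A second compressed decay occurs when another right-handed slepton $\tilde\ell'_R$ of the first two generations, with mass $m'$, is lighter than the neutralino. It decays as $\tilde\ell'_R\to\ell'\ell\,\tilde\ell_R$ [3,13]. If the LSP is kept on shell, both leptons become soft as $m'\to m$.

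Consider $m\le m'\le\sqrt2m$ and $M\ge1.5m'$, with decoupled doublets and no competing two-body decay. Appendix D shows that, for every such splitting and every production process,

$$
P(\text{both }\ell\text{ and }\ell'\text{ have }p_T<p_0)\le\left(\frac{p_0}{0.075\,\lambda^{2/5}\,m'}\right)^2 . \tag{17}
$$

For $m'=700$ GeV, $\lambda=0.1$ and $p_0=7$ GeV, at least 88% of these decays give a lepton above threshold in addition to the far lepton. Direct $\tilde\ell'_R$ pair production thus remains a source of four-lepton events at arbitrarily small splitting.

## V. Mass Reconstruction

The method of Ref. [3] uses lepton pairs below the edge $m_{\rm edge}^2=M^2-m^2$. It therefore discards most of the hard events. The smearing of such edges by a finite width was studied in Ref. [14]. Here we use the tail far above the edge.

We work in the limit of Sec. III B, for correctly paired leptons and before cuts. At fixed $x$, the variable $z=m_{\ell\ell_f}^2/M^2=s_3$ is uniform on $[0,x]$. The hard events therefore follow

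$$
\frac1{N_{\rm hard}}\frac{dN}{dz}=\int_z^1\frac{2(1-x)}{x}\,dx=2(z-1-\ln z),\qquad 0<z<1 . \tag{18}
$$

This distribution has mean $1/6$. With Eq. (8) we find

$$
M^2=6\langle m_{\ell\ell_f}^2\rangle_{\rm hard},\qquad
\lambda=4\pi\,\frac{m_{\rm edge}^2}{M^2}\sqrt{\frac{N_{\rm hard}}{N_{\rm soft}}}. \tag{19}
$$

The hard events give $M$ without using jets. If the edge is also visible, they give $m$ and $\lambda$ as well, although the LSP decays promptly and its width need not be resolved.

## VI. Summary and Conclusion

A compressed spectrum cannot hide the near lepton when the slepton LSP has a sufficiently large $R$-parity violating coupling. The soft on-shell decay is suppressed by $\Delta M^2$, while the hard off-shell decay is not. We have turned this into the asymptotically sharp bound (13), the bound (15) for squark cascades and the multi-lepton bounds (16). They extend the three-lepton search of Ref. [3] to the boundary of the neutralino LSP region.

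The bounds are strong once $\lambda M$, or $\lambda m_{\tilde q}$ for squark cascades, exceeds about $8\pi p_0$. For lighter spectra or smaller couplings, a window of low efficiency remains at $\Delta_*\lesssim\Delta M\lesssim p_0$. Our results do not raise the reach for uncompressed spectra, and experimental mass limits still require a detector simulation. Such a simulation should generate the neutralino decay from Eq. (5) over the full three-body phase space.

## Appendix A: The Three-Body Neutralino Decay

In two-component notation, the three slepton exchanges give

$$
\mathcal M=\frac{\sqrt2g'\lambda}{M^2}\sum_aA_aT_a,\qquad (A_1,A_2,A_3)=\left(A,-\tfrac12b_2,-\tfrac12b_3\right).
$$

The coefficients $1,-\frac12,-\frac12$ are the hypercharges. $T_a$ is the matrix element of $(\chi\psi_a)(\psi_b\psi_c)$, with $(a,b,c)$ cyclic.

The Schouten identity gives $\sum_aT_a=0$. Summed over spins, $|T_a|^2=M^4s_a(1-s_a)$. The products $T_aT_b^*$ are real, since there are only three independent momenta. It follows that $T_aT_b^*=-M^4s_as_b$ for $a\ne b$, and

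$$
\sum|\mathcal M|^2=2g'^2\lambda^2\sum_{a<b}s_as_b|A_a-A_b|^2=2g'^2\lambda^2\mathcal F .
$$

We average over the neutralino spin, multiply by the phase space $M\,ds_1ds_2/256\pi^3$, and add two flavor channels and their conjugates. This gives Eq. (4). The daughters differ in charge or chirality even for $i=k$, so there are no identical-particle terms.

Expanding Eq. (5),

$$
\mathcal F=s_1x|A|^2+s_1(s_2b_2+s_3b_3)\,\mathrm{Re}A+\mathcal F_L . \tag{A1}
$$

Since $0\le b_a\le1/(1-s_a)\le1/s_1$, the last term obeys

$$
0\le\mathcal F_L\le\frac14\sum_{a=2,3}s_a(1-s_a)b_a^2\le\frac14\sum_{a=2,3}\frac{s_a}{1-s_a}.
$$

For $x>\delta$ all three terms in Eq. (A1) are non-negative, so $d\rho\ge d\rho_0$. In this region $x=\delta+(1-\delta)u\ge u>0$, and hence $\varphi(x)\ge\varphi(u)$. Dropping the region $x<\delta$ proves Eq. (10).

For Eq. (9) we bound the three terms in turn. Because $\delta\le1/2$, we have $u\ge-1$. The first term contributes at most

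$$
2\kappa^2\int_{-1}^1\frac{1-u}{u^2+\gamma^2}\,du\le\frac{2\pi\kappa^2}{\gamma}=1 .
$$

The second term is at most $x(\mathrm{Re}A)_+$ and contributes at most

$$
2\kappa^2\int_0^1\frac{u\,du}{u^2+\gamma^2}=\kappa^2\ln(1+\gamma^{-2}).
$$

The third contributes at most

$$
\kappa^2\int_0^1\frac{-\ln(1-x)-x}{x^2}\,dx=\kappa^2\sum_{n\ge2}\frac1{n(n-1)}=\kappa^2 .
$$

The sum is $Z$. It increases with $\lambda$ and is below 1.02 at $\lambda=1/2$.

## Appendix B: Transverse Momentum in an Isotropic Decay

After a boost along the beam, the parent has four-velocity $U=(\cosh\zeta,\sinh\zeta,0,0)$. Let $q=p_T/E$. The daughter distribution is

$$
dP=\frac{q\,dq\,d\phi\,d\eta}{4\pi}\;\delta\big(q[\cosh\zeta\cosh\eta-\sinh\zeta\cos\phi]-1\big).
$$

Put $\alpha_\pm=\cosh\zeta\pm\sinh\zeta\cos\phi>0$. Integrating over $\eta$ and over $q<r$ gives

$$
P(q<r)=r^2\int_0^{2\pi}\frac{d\phi}{2\pi}\,g(r\alpha_-,r\alpha_+),\qquad
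g(a,b)=\int_0^{\min(1,1/a)}\frac{\xi\,d\xi}{\sqrt{(1-a\xi)(1+b\xi)}} .
$$

The map $\phi\to\pi-\phi$ exchanges $\alpha_+$ and $\alpha_-$. It therefore suffices to show that $S(a,b)\equiv g(a,b)+g(b,a)\le2$.

The function $g$ decreases with $b$. For $a>1$, rescaling $\xi$ gives

$$
g(a,b)=\int_0^1\frac{\xi\,d\xi}{\sqrt{(1-\xi)(a^4+a^3b\,\xi)}}\le g(1,b).
$$

We may thus restrict $a$ and $b$ to $[0,1]$. There $S$ is convex in each variable, so its maximum lies at a corner. The corner values are $S(0,0)=1$, $S(1,0)=S(0,1)\le\frac43+\frac12$ and $S(1,1)=2$. This proves Eq. (11).

## Appendix C: The Far Lepton

Let $x_2=1-s_2=s_1+s_3$. By Eq. (11), the far lepton fails with probability at most $x_0^2\langle x_2^{-2}\rangle$. The region $x_2\ge1/2$ contributes at most 4 to this average.

For $x_2<1/2$ we have $x\ge s_2>1/2$. The assumptions of Sec. IV C give $|A|\le1/(x-\frac14)$ and $b_a\le1$. Thus

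$$
\mathcal F\le s_1\,x\left(\frac1{x-1/4}+\frac12\right)^2+\frac{s_3}4\le10.2\,s_1+\frac{s_3}4 ,
$$

because the coefficient of $s_1$ decreases on $[\frac12,1]$. It follows that

$$
2\kappa^2\int_0^{1/2}\frac{dx_2}{x_2^2}\int_0^{x_2}ds_1\,\mathcal F\le5.3\,\kappa^2 .
$$

Eq. (12) with $x_0=0$ shows that the total weight is at least $\kappa^2(1-4\gamma)\ge0.96\kappa^2$. Hence $\langle x_2^{-2}\rangle\le4+5.3/0.96<10$.

## Appendix D: Four-Body Slepton Decays

Set $m'=1$. Label $\ell'$, $\ell$ and the virtual LSP by 1, 2 and 3. Let the virtual LSP have squared mass $1-v$, and put $m_{23}^2=1-y$.

For a bino, the squared matrix elements for the two charge assignments [3,13] add up to

$$
\frac{4g'^4\left[(1-y)(K-m_{12}^2)+M^2m_{12}^2\right]}{(M^2-1+y)^2},\qquad 0\le m_{12}^2\le K=\frac{y(v-y)}{1-y}.
$$

We integrate over $m_{12}^2$ and put $y=v\xi$. The LSP decay supplies the measure $d\rho_0(v)$ of Eq. (7), with $x\to v$ and $\delta\to1-m^2$. The rate is proportional to $v^5G(v)\,d\rho_0$, where

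$$
G(v)=\int_0^1d\xi\,\xi^2(1-\xi)^2k(v\xi),\qquad k(y)=\frac{1-y+M^2}{(1-y)^2(M^2-1+y)^2}.
$$

For $M^2\ge9/4$,

$$
\frac{k'}k=\frac2{1-y}-\frac1{1-y+M^2}-\frac2{M^2-1+y}\ge2-\frac4{13}-\frac85>0 .
$$

Thus $G$ increases with $v$.

In the parent frame the lepton energies are $y/2$ and $(v-y+m_{12}^2)/2$. The larger is at least $v/4$. Since the parent is a scalar, Eq. (11) shows that this lepton fails with probability at most $h(v)=\min(1,16p_0^2/v^2)$. As $h$ is non-increasing and $G$ is increasing, Chebyshev's integral inequality gives

$$
P(\text{both fail})\le\frac{\int h\,v^5d\rho_0}{\int v^5d\rho_0}\le16p_0^2\,\frac{\int v^3d\rho_0}{\int v^5d\rho_0}. \tag{D1}
$$

Define $v_*=(0.4\kappa^2)^{1/5}<0.23$. The maximum of $v^3(v_*^2-v^2)$ is below $0.186\,v_*^5$, so

$$
v^3(v^2-v_*^2)\ge v^3(v^2-v_*^2)_+-0.186\,v_*^5 .
$$

Eqs. (9) and (10) also hold for $\rho_0$. Proceeding as in Eq. (12),

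$$
\int v^3(v^2-v_*^2)\,d\rho_0\ge\kappa^2\left[\frac1{10}-\frac{v_*^2+\gamma^2}3-0.0744\,Z\right]>0 .
$$

The right-hand side of Eq. (D1) is therefore at most $(4p_0/v_*)^2$. Since $v_*/4>0.075\,\lambda^{2/5}$, Eq. (17) follows.
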